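\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\p}{\mathfrak p}
\newcommand{\gd}{\mathfrak d}
\newcommand{\gf}{\mathfrak f}
\newcommand{\bj}{\mathbf j}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
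\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Quartic Extensions with Given Resolvent over Global Fields]
{Dirichlet Series of Quartic Extensions with Given Resolvent over Global Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen and Thorne wrote the Dirichlet series of quartic extensions of $\Q$ with a given cubic resolvent as an explicit finite sum of Euler products. We prove such a formula over every global field, including those of characteristic $2$, and for every \'etale cubic resolvent, with all Euler factors explicit. When the resolvent is a field we deduce the natural boundary of the series.

Over number fields we also give a formula for all primitive groups of affine type and degree $p^r$, provided that the resolvent is tame above $p$. Without this proviso we show that the ramification filtration need not determine the Euler factors.
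\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a cubic number field. A quartic field $K$ with cubic resolvent $k$ has $\Disc(K)=\Disc(k)f(K)^2$, and Cohen and Thorne \cite[Theorem 1.4]{CT4} evaluated $\sum_Kf(K)^{-s}$ exactly. For the cubic field of conductor $7$ they found
$$\frac13+\sum_K\frac1{f(K)^s}=\frac13\left(1+\frac3{2^{3s}}\right)\prod_{p\equiv\pm1\ (7)}\left(1+\frac3{p^s}\right).$$
In general there is a further Euler product for each field $L$ in a finite set $\mathcal L_2(k)$. Its factor at $2$ is read from a table, according to $\Disc(L)$ and the splitting of $2$. Analogues for cubic and dihedral fields are in \cite{CT3,CTD}. These explicit formulas are over $\Q$, and the remark after \cite[Theorem 3.2]{CT4} raises the problem of other base fields.

Less explicit results are known over any number field. Cohen, Diaz y Diaz, and Olivier wrote the series as a sum over characters of certain ray class groups (see \cite{Coh04} and \cite[\S3]{CT4}). Alberts and O'Dorney \cite{AO} used Poisson summation to obtain a finite sum of Euler products for any finite Galois module. Alberts \cite{Alb} evaluated the factors outside a finite set of bad places, and continued the series to $\re s>0$. What remains is to evaluate the twisted factors at the bad places, above all the wild ones.

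Among related local results, O'Dorney \cite{OD} uses the same $2$-adic cohomology groups and their level filtrations to prove reflection theorems for quartic rings, and Monnet \cite{Mon} counts totally ramified quartic extensions of $2$-adic fields by discriminant. In characteristic $p$, elementary abelian $p$-extensions were counted by Lagemann \cite{Lag} and Potthast \cite{Pot}.

Here we solve the quartic problem in full. Throughout, $F$ is a global field and $k$ is an \'etale cubic $F$-algebra. We write $\N$ for relative norms, $|\cdot|$ for the absolute norm of an ideal or divisor, and $[P]$ for $1$ or $0$ according as $P$ is true or false. All places of a function field count as finite.

\begin{definition}
Let $a(k)=|\Aut(k/F)|$. We set
$$\Phi_k(s)=\frac1{a(k)}\sum_{(K,\iota)}\frac1{|\gf(K)|^s},\qquad \gd(K/F)=\gd(k/F)\gf(K)^2,$$
summing over isomorphism classes of \'etale quartic $F$-algebras $K$ with an isomorphism $\iota$ from the cubic resolvent of $K$ to $k$.
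\end{definition}

If $k$ is a field, this equals $1/a(k)+\sum_K|\gf(K)|^{-s}$, summed over the quartic fields with resolvent $k$, as in \cite{CT4}.

\begin{definition}
Let $S$ be the finite group of classes $\be\in k^*/k^{*2}$ which have square norm, and even valuation at every finite place. Let $S^+$ be the subgroup of totally positive classes. Set
$$\kappa=\begin{cases}2^{r_2(F)-r_2(k)}&\text{in characteristic $0$,}\\ 1&\text{in odd characteristic,}\\ 2^{g-1}&\text{in characteristic $2$, if $k$ is a product of $g$ fields.}\end{cases}$$
If $k$ is a field of characteristic $\ne2$, each $\be\ne1$ in $S^+$ defines a quartic field $L$ with sextic resolvent $k(\sqrt\be)$. We denote by $\mathcal L_2(k)$ the set of these fields.
\end{definition}

For $F=\Q$ this is the set used by Cohen and Thorne, by \cite[Theorem 6.1]{CT4}.

\begin{definition}
Let $v$ be a finite place of $F$ of norm $q$, and put $T=q^{-s}$ and $e=v(2)\le\infty$. For a place $w\mid v$ of $k$, let $f_w$ be its residue degree over $v$ and put $e_w=w(2)$. Represent $\be\in S$ by a unit $\be_w$ of $k_w$, and define its \emph{level}
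$$\la_w=\sup\{0\le j\le e_w:\ \be_w\text{ is a square modulo }\p_w^{2j}\}.$$
In characteristic $\ne2$, put $\eps_w=1$, $-1$, or $0$ according as $w$ is split, inert, or ramified in $k(\sqrt\be)$. If $g_v$ places of $k$ lie above $v$, put
$$\om_\be(v)=2^{g_v-1}[\be\text{ is a square in }k\otimes F_v]-1.$$
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $F$ be any global field and $k$ any \'etale cubic $F$-algebra.
\begin{enumerate}
\item For $\re s$ large we have
$$\Phi_k(s)=\frac{\kappa}{a(k)}\sum_{\be\in S^+}\ \prod_{v\text{ finite}}M_{v,\be}(s).$$
If $q$ is odd then $M_{v,\be}=1+\om_\be(v)T$. If $q$ is even then
\begin{equation}\label{factor}
M_{v,\be}=B+\sum_{\substack{\bj=(j_w)_{w\mid v}\\0\le j_w\le e_w}}A(\bj)\prod_{w\mid v}T^{f_wj_w}\bigl(1-[j_w<e_w]T^{f_w}\bigr),
\end{equation}
with $A$ and $B$ as in the table below, except that $B=0$ in characteristic $2$.
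\item If $k$ is a field of characteristic $\ne2$, then
$$\kappa^{-1}\Phi_k(s)=\frac1{a(k)}\prod_vM_{v,1}(s)+\sum_{L\in\mathcal L_2(k)}\prod_vM_{v,\be(L)}(s),$$
where $\be(L)$ is any class defining $L$. Moreover $\om_{\be(L)}(v)+1$ is the number of places of $L$ of local degree $1$ over $v$.
\end{enumerate}
\end{theorem}

\begin{center}\small\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c||c|c|}
\hline
$k$-split & $A(\bj)$ & $B$\\ \hline\hline
$(3)$ & $q^{2j}\,[j\le\la]$ & $0$\\ \hline
$(1^3)$ & $q^{j-\lfloor(j+1)/3\rfloor}\,[j\le\la]$ & $0$\\ \hline
$(111)$ & $q^{j_1+j_2}\,[j_2\le\la_1]\,[j_1\le\la_2]$ & $(\eps_1+\eps_2+\eps_3)R$\\ \hline
$(21)$ & $q^{j+\min(i,j)}\,[j\le\la_1]\,[\min(i,j)\le\la_2]$ & $\eps_1R$\\ \hline
$(1^21)$ & $z\,q^{j-\max(0,\rho(j)-i)}\,[\be_1\text{ is a square mod }\p_v^{\nu(j)}]\,[\min(\sigma(i),j)\le\la_2]$ & $\eps_2q^{2e}T^{3e+1}$\\ \hline
\end{tabular}
\end{center}

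\medskip
Here
$$\la=\min_w\la_w,\qquad R=q^eT^{2e+1}\sum_{i=0}^{\la}(qT)^i\bigl(1-[i<e]T\bigr).$$
In type $(111)$ the places are numbered, for each $\bj$, so that $j_1\le j_2\le j_3$. In types $(21)$ and $(1^21)$, place $1$ is the one with $k_w=F_v$, and $\bj=(i,j)$. In type $(1^21)$ we put $d=v(\gd(k/F))$, $\delta=\lfloor d/2\rfloor$, and
\begin{equation}\label{rho}
\nu(j)=\min(2j,j+\delta),\quad \sigma(i)=\min(2i+\delta,i+e),\quad \rho(j)=\max\left(0,\left\lceil\tfrac{j-\delta}2\right\rceil,j-e\right).
\end{equation}
Finally $z=2$ if $e<\infty$, $d$ is even, and $i\le e-\delta<\rho(j)$; otherwise $z=1$.

\begin{remarks}\hfill
\begin{itemize}
\item Taking $q=2$ and $e=1$ gives the tables of \cite[Theorem 1.4]{CT4}.
\item In general the factors cannot be indexed by splitting type and discriminant. In type $(21)$ with $e=4$, the levels $(\la_1,\la_2)=(3,0)$ and $(1,1)$ both give totally ramified quartic extensions of $F_v$ with $v(\gf)=9$. The coefficients of $T^3$ are respectively $-q$ and $q^2-q$.
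\end{itemize}
\end{remarks}

We also determine exactly how far the series can be continued. No hypothesis on zeros of $L$-functions is needed.

\begin{theorem}\label{boundary}
Let $k$ be a field. Put $\sigma_0=1/2$ in characteristic $2$ and $\sigma_0=0$ otherwise. Then $\Phi_k(s)$ is meromorphic for $\re s>\sigma_0$, and the line $\re s=\sigma_0$ is its natural boundary.
\end{theorem}

Since $S_4=\F_2^2\rtimes\mathrm{GL}_2(\F_2)$, one may ask for a similar formula for every affine group $\F_p^r\rtimes H$. Theorem \ref{affine} provides one over every number field, when the resolvent is tame above $p$. This condition is automatic if $p\nmid|H|$, so all solvable groups of prime degree and all Frobenius groups with elementary abelian kernel are covered. Beyond the quartic case we do not evaluate the factors at places above $p$ where the resolvent is wild. Proposition \ref{wild} shows that these can depend on more than the ramification filtration.

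\medskip\noindent
{\bf Outline of the paper.} Section \ref{sec_param} parametrizes quartic algebras by characters, and Section \ref{sec_global} reduces the problem to local character sums. After a study of local units in Section \ref{sec_units}, we evaluate these sums in Section \ref{sec_proof}. Section \ref{sec_sig} adds signature conditions and Section \ref{sec_affine} treats other groups. Theorem \ref{boundary} is proved in Section \ref{sec_boundary}, and Section \ref{sec_ex} gives examples.

\section{The Parametrization of Quartic Algebras}\label{sec_param}

The following is standard (compare \cite[Theorem 2.2]{CT4}). We give a proof valid in every characteristic. Let $\X$ be the group of id\`ele class characters $\chi$ of $k$ which satisfy $\chi^2=1$ and are trivial on the id\`eles of $F$.

\begin{proposition}\label{param}
The pairs $(K,\iota)$ correspond bijectively to the $\chi\in\X$, and
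$$\gd(K/F)=\gd(k/F)\,\N(\operatorname{cond}\chi).$$
If $k$ is a field, the nontrivial $\chi$ correspond $a(k)$-to-$1$ to the quartic fields with resolvent $k$.
\end{proposition}

\begin{proof}
Let $\Omega=\Hom_F(k,F^{\rm sep})$ and let $V$ be the kernel of the sum map $\F_2^\Omega\to\F_2$. As $S_4$ is the affine group of $\F_2^2$, a Galois set of four elements whose three pairings are identified with $\Omega$ is the same as a $V$-torsor. So the pairs are classified by $H^1(F,V)$. Since $\F_2^\Omega=V\oplus\F_2$, Shapiro's lemma identifies this group with the kernel of corestriction $H^1(k,\F_2)\to H^1(F,\F_2)$. By class field theory this kernel is $\X$.

The nonzero linear forms on $V$ are its three coordinates. Hence the permutation representation of the torsor is $1\oplus\operatorname{Ind}_k^F\chi$, and taking Artin conductors gives the discriminant.

Let $k$ be a field. The Galois image in $S_4$ contains a $3$-cycle, so it is transitive unless it has a fixed point, that is, unless $\chi=1$. Changing $\iota$ corresponds to the action of $\Aut(k/F)$ on $\X$. If $k$ is cyclic and $\chi$ is fixed, then $\chi=\chi^3=\chi\circ\N=1$, so the action on nontrivial characters is free.
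\end{proof}

In characteristic $\ne2$, Kummer theory identifies $\X$ with the classes $\be$ of square norm. The torsor of $\be$ has $|H^0(F_v,V)|=2^{g_v-1}$ points over $F_v$ if $\be$ is trivial at $v$, and none otherwise. So part (2) of Theorem \ref{main} follows from part (1).

\section{Reduction to Local Character Sums}\label{sec_global}

We use the id\`elic method of Wright \cite{Wri}. For a local field $K$, put $W_K=\mathcal O_K^*/\mathcal O_K^{*2}$, or $K^*/K^{*2}$ if $K$ is archimedean. Let $\X_v$ be the group of continuous characters $\chi=(\chi_w)$ of $\prod_{w\mid v}W_{k_w}$ which are trivial on the image of $W_{F_v}$. Write $c(\cdot)$ for conductor exponents. Put $f(\chi)=\frac12\sum_wf_wc(\chi_w)$, with $f(\chi)=0$ at infinite places. From now on we \emph{define}
\begin{equation}\label{defM}
M_{v,\be}=\sum_{\chi\in\X_v}\chi(\be)T^{f(\chi)}.
\end{equation}

\begin{proposition}\label{global}
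Let $\Sigma$ be the set of real places with $k\otimes F_v=\R^3$. For $\re s$ large,
$$a(k)\Phi_k(s)=\kappa\sum_{\be\in S}\ \prod_{v\in\Sigma}\frac{M_{v,\be}}4\prod_{v\text{ finite}}M_{v,\be}.$$
\end{proposition}

\begin{proof}
For $K=F$ or $k$, let $J_K$ be the id\`ele group modulo squares. It contains $\Gamma_K=K^*/K^{*2}$ and the compact open subgroup $U_K=\prod_wW_{K_w}$. Put $h(K)=[J_K:\Gamma_KU_K]/|\Gamma_K\cap U_K|$.

We have $J_K/\Gamma_KU_K=\Cl(K)/\Cl(K)^2$, where $\Cl$ is the full divisor class group for a function field. Also $\Gamma_K\cap U_K$ is an extension of $\Cl(K)[2]$ by the global units modulo squares. So for a field $K$, the number $h(K)$ is $2^{-r_1-r_2}$, $1$, or $2$ according as the characteristic is $0$, odd, or $2$. Counting infinite places gives $h(k)/h(F)=4^{-|\Sigma|}\kappa$.

Since $\N(t)=t^3=t$ for $t\in J_F$, the norm is a projection of $J_k$ onto $J_F$. It maps $\Gamma_k$ onto $\Gamma_F$ and $U_k$ onto $U_F$. Denote its kernels on these three groups by $J'$, $\Gamma'$, $U'$. Then
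$$\Gamma'\cap U'=S,\qquad [J':\Gamma'U']=|S|\,h(k)/h(F).$$
The dual of $J'/\Gamma'$ is $\X$, and the dual of $U'$ is $\bigoplus_v\X_v$.

The conductor of $\chi\in\X$ depends only on $\chi|_{U'}$. A character $\chi$ of $U'$ has $[J':\Gamma'U']$ extensions in $\X$ if it is trivial on $S$, and none otherwise. In both cases the number of extensions is $4^{-|\Sigma|}\kappa\sum_{\be\in S}\chi(\be)$. Now sum over $\bigoplus_v\X_v$, noting that $\X_v$ is trivial at infinite places outside $\Sigma$. The sum converges absolutely for $\re s$ large, because $W_{k_w}$ has at most $q^{f_wc}$ characters of conductor exponent $c$.
\end{proof}

For $v\in\Sigma$ the group $\X_v$ has order $4$, and $M_{v,\be}/4=[\be>0\text{ above }v]$. This gives the sum over $S^+$ in Theorem \ref{main}. It remains to evaluate \eqref{defM} at finite places.

\section{Study of the Groups $W_K$}\label{sec_units}

Let $K$ be a local field whose residue field has even order $q$, and let $e=v_K(2)\le\infty$. Write $U_K^n$ for the higher unit groups. For $0\le j\le e$ let $W_K^j$ be the image of $U_K^{2j}$ in $W_K$, and let $\la_K(x)$ be the supremum of the $j$ with $x\in W_K^j$. We use these classical facts (see \cite[Ch.~I, \S\S5--6]{FV} and Hecke's theorem \cite[Theorem 10.2.9]{Coh}).
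\begin{enumerate}
\item[(W1)] For $j<e$, the group $W_K^j$ is also the image of $U_K^{2j+1}$, and $W_K^j/W_K^{j+1}$ has order $q$. The classes of level $j$ are those of the elements $1+y$ with $v_K(y)=2j+1$.
\item[(W2)] If $e<\infty$, then $U_K^{2e+1}$ consists of squares, and $W_K^e=\{1,\eta_K\}$, where $K(\sqrt{\eta_K})$ is the unramified quadratic extension.
\item[(W3)] If $e<\infty$, the annihilator of $W_K^j$ in $K^*/K^{*2}$ under the Hilbert symbol is $W_K^{e-j}$.
\end{enumerate}
Thus a character $\chi$ of $W_K$ has even conductor exponent at most $2e$, unless $e<\infty$ and $\chi(\eta_K)=-1$, in which case $c(\chi)=2e+1$.

Let $E/K$ have odd ramification index $n$. By (W1), for $t\in W_K$ we have
\begin{equation}\label{tame}
\la_E(t)=\min\left(n\la_K(t)+\tfrac{n-1}2,\ ne\right).
\end{equation}
If $E/K$ is unramified, we also have $\N(W_E^j)=W_K^j$ \cite[V, \S2]{Ser}. The next lemma is the wild counterpart of these two facts.

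\begin{lemma}\label{quad}
Let $E/K$ be a ramified separable quadratic extension with discriminant exponent $d$, and use the notation \eqref{rho}. Let $D$ be the kernel of $K^*/K^{*2}\to E^*/E^{*2}$.
\begin{enumerate}
\item For $j\ge0$ we have $\N(U_E^{2j})=U_K^{\nu(j)}\cap\N(E^*)$.
\item For $\delta\le j\le2e$, a class $t\in K^*/K^{*2}$ maps into $W_E^j$ if and only if $t\in DW_K^{\rho(j)}$.
\item If $e=\infty$ then $D=1$. Otherwise $D=\{1,\Delta\}$, where $\Delta$ has odd valuation if $d$ is odd, and is a unit of level $e-\delta$ if $d$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). By \cite[V, \S3]{Ser}, we have $\N(U_E^n)=U_K^{\lfloor(n+d)/2\rfloor}$ for $n\ge d$. For $n\le d-1$ we have $\N(U_E^n)\subset U_K^n$, and for $n<d-1$ the norm is injective from $U_E^n/U_E^{n+1}$ to $U_K^n/U_K^{n+1}$. The first fact settles the case $2j\ge d$, where $\nu(j)=j+\delta$. The others settle the case $2j<d$, where $\nu(j)=2j$.

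(3). In characteristic $2$ a nonsquare remains a nonsquare in a separable extension. Otherwise $E=K(\sqrt\Delta)$, the character $(\Delta,\cdot)_K$ has conductor exponent $d$, and we apply (W3).

(2). Suppose first that $e=\infty$, so that $d=2\delta$. By (W1), the differential $\mathrm dt/t$ has order $2\la_K(t)$ if $t\in W_K$, and it has order $-1$ if $v_K(t)$ is odd. A differential of order $m$ in $K$ has order $2m+d$ in $E$. So $\la_E(t)$ equals $2\la_K(t)+\delta$ or $\delta-1$ respectively, which gives the claim.

Now let $e<\infty$ and put $n=\nu(2e-j)$. As $j\ge\delta$ we have $n\le2e$. By (W3), part (1), and the identity $(t,y)_E=(t,\N y)_K$, the class $t$ maps into $W_E^j$ if and only if $(t,\cdot)_K$ is trivial on $U_K^n\cap\N(E^*)$. This group is the kernel of $(\Delta,\cdot)_K$ on $U_K^n$. So the condition is that $t$ or $t\Delta$ annihilates $U_K^n$. By (W1) and (W3) this means $t\in DW_K^{e-\lfloor n/2\rfloor}$, and $e-\lfloor n/2\rfloor=\rho(j)$.
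\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec_proof}

Fix a finite place $v$, and write $K=F_v$ and $W=\prod_{w\mid v}W_{k_w}$.

If $q$ is odd then each $W_{k_w}$ has order $2$, and the nontrivial class of $W_K$ survives in $k_w$ exactly when $f_w$ is odd. So $\X_v$ consists of the $2^{g_v-1}$ characters with $\sum f_wc(\chi_w)$ even. This sum is at most $3$, so $f(\chi)=1$ for $\chi\ne1$. Orthogonality gives $M_{v,\be}=1+\om_\be(v)T$. We now assume that $q$ is even.

\subsection{The characters with even conductor exponents}
Put $W^{\bj}=\prod_wW_{k_w}^{j_w}$, and identify subgroups of $W_K$ with their images. Summing $\chi(\be)$ over the $\chi\in\X_v$ with $c(\chi_w)\le2j_w$ for all $w$ gives
\begin{equation}\label{defA}
A(\bj):=|W/W_KW^{\bj}|\cdot[\be\in W_KW^{\bj}].
\end{equation}
For $l\le e_w$ we have the telescoping identity $T^{f_wl}=\sum_{l\le j\le e_w}T^{f_wj}(1-[j<e_w]T^{f_w})$. So the characters with all $c(\chi_w)$ even contribute the sum over $\bj$ in \eqref{factor}. We must check that \eqref{defA} agrees with the table.

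\smallskip
\emph{Types $(3)$ and $(1^3)$.} The endomorphism $x\mapsto x\N(x)$ of $W$ kills $W_K$, fixes $\be$, and preserves $W^j$. Hence $\be\in W_KW^j$ if and only if $j\le\la$. The group $W/W^j$ has order $q^{2j}$ or $q^j$ respectively. By \eqref{tame}, the image of $W_K$ in it has order $q^j$ or $q^{\lfloor(j+1)/3\rfloor}$.

\smallskip
\emph{Type $(111)$.} Here $\chi_3=\chi_1\chi_2$ and $\be_3=\be_1\be_2$, so $\chi(\be)=\chi_1(\be_2)\chi_2(\be_1)$. If $j_1\le j_2\le j_3$, the condition on $\chi_3$ follows from the other two. We sum over $\chi_1$ and $\chi_2$ independently.

\smallskip
In the remaining types $k\otimes K=K\times E$, with $E$ a quadratic field. The map $(x_1,x_2)\mapsto x_1x_2$ identifies $W/W_K$ with $W_E$. It takes $W^{\bj}$ to $W_K^iW_E^j$, and it takes $\be$ to $\ga=\N(\be_2)\be_2$, which is the class of the conjugate of $\be_2$. Thus $\la_E(\ga)=\la_2$ and $\N\ga=\be_1$. We will use that
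\begin{equation}\label{h90}
\text{a class in $E^*/E^{*2}$ of square norm comes from $K^*$.}
\end{equation}
Indeed, if $\N x=a^2$ then $x/a=y^2/\N y$ for some $y$, by Hilbert's Theorem 90.

\smallskip
\emph{Type $(21)$.} By \eqref{tame}, the image of $W_K^i$ in $W_E/W_E^j$ has order $q^{j-\min(i,j)}$, which gives the index. If $\ga\in W_K^iW_E^j$, then $\la_2\ge\min(i,j)$, and taking norms gives $\la_1\ge j$. Conversely, assume these inequalities. Then $\N\ga=\N y$ for some $y\in W_E^j$. By \eqref{h90}, $\ga=ty$ with $t\in K^*$, necessarily of even valuation. Finally $\la_K(t)=\la_E(t)\ge\min(i,j)$, so $\ga\in W_K^iW_E^j$.

\smallskip
\emph{Type $(1^21)$.} From \eqref{rho} we have $\delta\le\sigma(i)\le2e$ and $\rho(\sigma(i))=i$, and $\rho(j)\le i$ is equivalent to $j\le\sigma(i)$. By Lemma \ref{quad}(2), $W_K^i$ maps into $W_E^{\sigma(i)}$.

If $j\le\sigma(i)$, then $W_K^iW_E^j=W_E^j$ and $A(\bj)=q^j[j\le\la_2]$. This agrees with the table, since $j\le\la_2$ implies the condition on $\be_1$ by Lemma \ref{quad}(1).

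Suppose that $j>\sigma(i)$. The kernel of $W_K^i\to W_E/W_E^j$ is $W_K^i\cap DW_K^{\rho(j)}$. By Lemma \ref{quad}(3) it contains $W_K^{\rho(j)}$ with index $z$. Hence $W_K^iW_E^j$ has index $zq^{j-\rho(j)+i}$ in $W_E$. If $\ga$ lies in this subgroup, then $\la_2\ge\sigma(i)$ and $\be_1\in U_K^{\nu(j)}K^{*2}$.

Conversely, assume these two conditions. Since $\be_1$ is a norm, Lemma \ref{quad}(1) gives $y\in W_E^j$ with $\N y=\N\ga$. By \eqref{h90}, $\ga=ty$ with $t\in K^*$. Then $t$ maps into $W_E^{\sigma(i)}$, so $t\in DW_K^i$ by Lemma \ref{quad}(2). As $D$ becomes trivial in $E$, we get $\ga\in W_K^iW_E^j$.

\subsection{The remaining characters}
These exist only if $e<\infty$, and we show that they contribute $B$. The image of $\eta_K$ in $W_{k_w}$ is $\eta_{k_w}^{f_w}$. Since $\chi(\eta_K)=1$, the sum $\sum f_wc(\chi_w)$ is even. In particular there is no contribution in types $(3)$ and $(1^3)$. For $t\in W_K$, the telescoping identity gives
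\begin{equation}\label{onevar}
\sum_{\psi(\eta_K)=1}\psi(t)T^{c(\psi)/2}=\sum_{i=0}^{\la_K(t)}(qT)^i\bigl(1-[i<e]T\bigr),
\end{equation}
where $\psi$ runs over characters of $W_K$.

\smallskip
\emph{Type $(111)$.} Exactly one exponent is even, say $c(\chi_1)$, and then $f(\chi)=2e+1+c(\chi_1)/2$. The sum of $\chi_2(\be_1)$ over the $q^e$ characters with $\chi_2(\eta_K)=-1$ is $q^e\eps_1$. If $\eps_1\ne0$ then $\la_1=e$ and $\la_2=\la_3=\la$. Summing $\chi_1(\be_2)T^{c(\chi_1)/2}$ by \eqref{onevar}, we obtain $\eps_1R$. The other two choices give $\eps_2R$ and $\eps_3R$.

\smallskip
\emph{Type $(21)$.} Here $\chi_2(\eta_E)=-1$, the character $\chi_1=\chi_2|_{W_K}$ is trivial on $\eta_K$, and $f(\chi)=2e+1+c(\chi_1)/2$. The norm $W_E\to W_K$ is onto and takes $\eta_E$ to $\eta_K$. By \eqref{h90} its kernel is the image $W_0\simeq W_K/\{1,\eta_K\}$ of $W_K$.

Fixing $\chi_1$ therefore fixes $\chi_2$ on $W_0\times\{1,\eta_E\}=\N^{-1}\{1,\eta_K\}$, a subgroup of index $q^e$. The sum of $\chi_2(\ga)$ over the $q^e$ extensions vanishes unless $\ga$ lies in this subgroup, that is, unless $\eps_1\ne0$. If $\eps_1=1$ or $-1$, then $\ga=t$ or $t\eta_E$ respectively, with $t\in W_K$ of level $\la_2=\la$. The sum is then $q^e\eps_1\chi_1(t)$, and \eqref{onevar} gives $\eps_1R$.

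\smallskip
\emph{Type $(1^21)$.} Both exponents are odd, so $2f(\chi)=(2e+1)+(4e+1)$. The sum of $\chi_2(\ga)$ over the $q^{2e}$ characters with $\chi_2(\eta_E)=-1$ is $q^{2e}\eps_2$. This completes the proof. \qed

\section{Results with Signatures}\label{sec_sig}

The resolvent determines $K\otimes F_v$ at every infinite place outside $\Sigma$. For $v\in\Sigma$ this algebra is $\R^4$ if the component of $\chi$ at $v$ is trivial, and $\C^2$ otherwise. The following extends \cite[Theorem 9.1]{CT4}.

\begin{theorem}
Let $\Sigma^+$ and $\Sigma^-$ be disjoint subsets of $\Sigma$. The part of $\Phi_k(s)$ coming from algebras which are $\R^4$ at each place of $\Sigma^+$ and $\C^2$ at each place of $\Sigma^-$ is
$$\frac\kappa{a(k)}\sum_{\be\in S}\ \prod_{v\in\Sigma}m_v(\be)\prod_{v\text{ finite}}M_{v,\be}(s),\qquad
m_v(\be)=\begin{cases}1/4&v\in\Sigma^+,\\ [\be>0\text{ above }v]-1/4&v\in\Sigma^-,\\ [\be>0\text{ above }v]&\text{otherwise,}\end{cases}$$
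with $M_{v,\be}$ given by the formulas of Theorem \ref{main}.
\end{theorem}

\begin{proof}
In the proof of Proposition \ref{global}, keep only the trivial character of $\X_v$ for $v\in\Sigma^+$, and only the nontrivial ones for $v\in\Sigma^-$. Section \ref{sec_proof} applies to every $\be\in S$.
\end{proof}

\section{Other Galois Groups}\label{sec_affine}

In this section $F$ is a number field, $p$ is a prime, $V$ is a finite $\F_p[G_F]$-module, and $V^*=\Hom(V,\mu_p)$. A class $\al\in H^1(F,V)$ defines a torsor $X_\al$, hence an \'etale algebra $K_\al$ of degree $|V|$. Put
$$\Phi_V(s)=\sum_{\al\in H^1(F,V)}|\gd(K_\al/F)/\gd(K_0/F)|^{-s}.$$
For the module of Section \ref{sec_param} this is $a(k)\Phi_k(2s)$. Suppose that $V$ is irreducible and that $G_F$ has image $H$ in $\Aut V$. Then $K_\al$ is a field with Galois group $V\rtimes H$ for all $\al$ outside the finite group $H^1(H,V)$. Every primitive extension of affine type, and so every primitive solvable extension, arises in this way.

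\subsection{Statement of the formula}
Assume that $V$ is tamely ramified above $p$. At a finite place $v$, let $G\supset I$ be the local Galois and inertia groups, and let $o(Y)$ be the number of $I$-orbits on $Y$. We define when $\be\in H^1(F,V^*)$ is \emph{admissible} at $v$, and in that case we define a factor $M_{v,\be}$. At an infinite place, admissible means locally trivial.

\smallskip
\emph{Places $v\nmid p$.} Let $I_r$ be the open subgroup of index $p^r$ in $I$, and $o_r$ its number of orbits on $V$. Let $C_r$ be the kernel of the transfer map $V_I\to V_{I_r}$ on coinvariants; thus $C_0=0$, and $C_r=V_I$ for large $r$. Admissible means unramified. An admissible $\be$ comes from $H^1(G/I,(V_I)^*)$, so it defines a $C_r^*$-torsor. Let $n_r$ be the number of $G$-fixed points of this torsor, and put
\begin{equation}\label{awayp}
M_{v,\be}=1+\sum_{r\ge1}(n_r-n_{r-1})\,T^{o(V)-o_r/p^r}.
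\end{equation}

\smallskip
\emph{Places $v\mid p$.} Let $E/F_v$ be the splitting field of $V\oplus\mu_p$, with ramification index $n$, and put $m=pn\,v(p)/(p-1)$. For $1\le i<m$ put $Q_i=\p_E^i/\p_E^{i+1}$ if $p\nmid i$, and $Q_i=0$ if $p\mid i$. Put $Q_m=\mu_p$. The class $\be$ restricts to a homomorphism $G_E\to V^*$. It is admissible if it kills the upper ramification group $G_E^m$. Put
\begin{equation}\label{atp}
M_{v,\be}=\sum T^{d(V_\bullet)}\prod_{i=1}^m\mu(Y_i,V_i)\,|\Hom_G(Q_i,Y_i)|,
\end{equation}
where $\mu$ is the M\"obius function of the lattice of $G$-submodules of $V$, and
$$d(V_\bullet)=o(V)-o(V/V_1)+\frac1n\sum_{i=1}^m\bigl(|V|-|V/V_i|\bigr).$$
The sum is over chains of $G$-submodules $V\supseteq V_1\supseteq Y_1\supseteq\dots\supseteq V_m\supseteq Y_m$ such that $Y_i$ annihilates $\be(G_E^{m-i})$ for $i<m$, and $\be$ maps to $0$ in $H^1(G,Y_m^*)$.

\begin{theorem}\label{affine}
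If $V$ is tamely ramified above $p$, then for $\re s$ large
$$\Phi_V(s)=\frac{|H^0(F,V)|}{|H^0(F,V^*)|}\prod_{v\mid\infty}\frac{|H^1(F_v,V)|}{|H^0(F_v,V)|}\ \sum_\be\prod_{v\text{ finite}}M_{v,\be}(s),$$
where $\be$ runs over the finitely many classes which are admissible everywhere.
\end{theorem}

\subsection{Proof of Theorem \ref{affine}}
Let $d(\al)=v(\gd(K_\al)/\gd(K_0))$, with $d(\al)=0$ at infinite places. The Poisson formula of \cite[\S2]{AO} gives, for any $V$,
\begin{equation}\label{poisson}
\Phi_V(s)=\frac{|H^0(F,V)|}{|H^0(F,V^*)|}\sum_{\be\in H^1(F,V^*)}\prod_v\frac1{|H^0(F_v,V)|}\sum_{\al\in H^1(F_v,V)}\langle\al,\be\rangle_vT^{d(\al)},
\end{equation}
where $\langle\ ,\ \rangle_v$ is the local Tate pairing. The infinite factors are as stated. At a finite place, $d(\al)$ depends only on $\al$ modulo the unramified subgroup $H^1_\ur$, which has order $|H^0(F_v,V)|$. So the factor vanishes unless $\be$ annihilates $H^1_\ur$, and then it equals
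\begin{equation}\label{localsum}
\sum_{\al\in H^1(G,V)/H^1_\ur}\langle\al,\be\rangle_vT^{d(\al)}.
\end{equation}
For $v\nmid p$, the class $\be$ annihilates $H^1_\ur$ exactly when it is unramified. Hence only finitely many $\be$ contribute. To evaluate \eqref{localsum}, recall that the algebra attached to a finite $G$-set $X$ has discriminant exponent
\begin{equation}\label{artin}
\int_{-1}^\infty\bigl(|X|-|X/G^u|\bigr)\,du.
\end{equation}

\emph{The case $v\nmid p$.} Let $I'=\bigcap_rI_r$. This group has order prime to $p$, and $I/I'=\mathbb Z_p(1)$. Therefore
$$H^1(G,V)/H^1_\ur=H^1(I,V)^G=\Hom_G(\mu_p,V_I).$$
Restriction to $I_r$ corresponds to the transfer, so the classes trivial on $I_r$ form the subgroup $\Hom_G(\mu_p,C_r)$.

Let $r$ be minimal such that $\al$ is trivial on $I_r$. If $g\in I_t\setminus I_{t+1}$, the closed subgroup generated by $g$ has index prime to $p$ in $I_t$. So $g$ has a fixed point on $X_\al$ if and only if $\al$ is trivial on $I_t$, that is, $t\ge r$. As an $I_r$-set, $X_\al$ is isomorphic to $V$. Burnside's lemma now gives $o(X_\al)=o_r/p^r$. Wild inertia lies in $I_r$, so \eqref{artin} gives $d(\al)=o(V)-o_r/p^r$.

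For unramified $\be$, the pairing $\langle\al,\be\rangle_v$ depends only on the image of $\al$ in $H^1(G,V_I)$ modulo unramified classes. There $\Hom_G(\mu_p,C_r)$ is the image of $H^1(G,C_r)$. By Tate duality, $\be$ annihilates it if and only if $\be$ maps to $0$ in $H^1(G,C_r^*)$. Its order is $|H^0(G,C_r^*)|$, because $G$ acts through a cyclic group. So the sum of $\langle\al,\be\rangle_v$ over this subgroup is $n_r$, and \eqref{awayp} follows.

\smallskip
\emph{The case $v\mid p$.} Let $\U^0=E^*/E^{*p}$, and let $\U^i$ be the image of $U_E^i$ for $i\ge1$. It is classical \cite{FV,Ser} that $\U^i/\U^{i+1}\simeq Q_i$ for $1\le i\le m$, that $\U^{m+1}$ is trivial, and that $\U^i$ and $\U^{m+1-i}$ are exact annihilators under the Hilbert symbol. For $u>0$, reciprocity maps $G^u=G_E^{nu}$ onto $\U^{\lceil nu\rceil}$.

Let $P$ be the wild inertia group. We have $H^1(G/P,V)=H^1_\ur$ and $H^2(G/P,V)=0$, so $H^1(G,V)/H^1_\ur=\Hom_G(P,V)$. Each of these homomorphisms extends to $G_E$, hence factors through $\U^1$. Thus
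$$H^1(G,V)/H^1_\ur=\Hom_G(\U^1,V).$$
Put $V_i=\al(\U^i)$. For $i-1<nu\le i$, the group $G^u$ acts on $X_\al$ as the translations by $V_i$. The torsor $X_\al/V_1$ is trivial over $I$, as $I/P$ has order prime to $p$. So $o(X_\al)=o(V/V_1)$, and \eqref{artin} gives $d(\al)=d(V_\bullet)$.

A Sylow $p$-subgroup of $\Gal(E/F_v)$ acts faithfully on the residue field and semilinearly on $\p_E^i/\p_E^{i+1}$. By Galois descent and the normal basis theorem, $Q_i$ is therefore a projective $\F_p[\Gal(E/F_v)]$-module for $i<m$. So we may split the filtration as $\U^i=\bigoplus_{j\ge i}Q_j$ for $i\ge1$.

A class $\al$ has the flag $V_\bullet$ if and only if $\al(Q_i)+V_{i+1}=V_i$ for all $i$, where $V_{m+1}=0$. By M\"obius inversion, the indicator function of this condition is
$$\sum_{V_{i+1}\subseteq Y_i\subseteq V_i}[\al\in\mathcal H(Y_\bullet)]\prod_i\mu(Y_i,V_i),\qquad\text{where }\mathcal H(Y_\bullet)=\bigoplus_i\Hom_G(Q_i,Y_i).$$
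To obtain \eqref{atp}, it remains to decide when $\be$ annihilates $\mathcal H(Y_\bullet)$. As the $Y_i$ decrease, this group is the sum of the groups $\Hom_G(\U^1/\U^{i+1},Y_i)$.

For $i=m$ this is the image of $H^1(G,Y_m)$, and Tate duality gives the stated condition. For $i<m$ the module $\U^1/\U^{i+1}$ is projective, so every $G$-homomorphism from it is the trace of a linear map. Hence the group is the image under corestriction of $\Hom(\U^0/\U^{i+1},Y_i)\subset H^1(E,V)$. Corestriction is adjoint to restriction. So $\be$ annihilates the group if and only if, for each $y\in Y_i$, the character $g\mapsto\be(g)(y)$ of $G_E$ has its Kummer class in $\U^{i+1}$. Equivalently, this character kills $\U^{m-i}$, which is the stated condition.

Finally, corestriction from $E$ is onto on unramified classes, since $p\nmid n$. The same argument with $i=0$ and $Y_0=V$ therefore shows that $\be$ annihilates $H^1_\ur$ exactly when it is admissible. \qed

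\subsection{An obstruction for wild resolvents}
In Theorem \ref{main}, a wild resolvent enters $M_{v,1}$ only through $d$. This already fails for the sum of two copies of the quartic module.

\begin{proposition}\label{wild}
Let $K=\Q_2(\sqrt{-3})$, $E=K(\sqrt\Delta)$, and $V=\F_2[\Gal(E/K)]^2$. The choices $\Delta=-1$ and $\Delta=\sqrt{-3}$ give the same ramification filtration, but different polynomials \eqref{localsum} for $\be=0$.
\end{proposition}

\begin{proof}
Both units have level $0$, so $d=2$ in both cases. Let $\om=(\Delta,\cdot)_K$. Then $\om(\Delta)=(\N_{K/\Q_2}\Delta,-1)_{\Q_2}$ equals $1$ for $\Delta=-1$, and $-1$ for $\Delta=\sqrt{-3}$.

By Shapiro's lemma, a class $\al$ modulo $H^1_\ur$ is a triple of characters of $W_E$ with $\chi_1\chi_2\chi_3=1$. Put $\psi_i=\chi_i|_{W_K}$. The nonzero linear forms on $V$ fall into three fixed points and six orbits of length two. Decomposing the permutation representation of $X_\al$ accordingly gives
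$$d(\al)=\sum_{i\bmod3}\Bigl(c(\psi_i)+c(\chi_i)+c\bigl(\chi_i\cdot(\psi_{i+1}\circ\N)\bigr)\Bigr).$$
The characters of $W_E$ trivial on $W_K$ form a group filtered by conductor, with steps of orders $A(0,j)=1,4,8$ in both cases. So the triples with all $\psi_i=1$ contribute equally.

In any other triple at least two of the $\psi_i$ are nontrivial. As $W_K$ maps into $W_E^1$, each such $i$ contributes at least $2+4+4$. So $d(\al)\ge20$, and equality requires $\psi_i\circ\N=1$ for some nontrivial $\psi_i$, that is, $\psi_i=\om|_{W_K}$. Since $\psi_i(\Delta)=1$, this is impossible for $\Delta=\sqrt{-3}$.

For $\Delta=-1$, the character $\om$ is trivial on $\langle\Delta,\eta_K\rangle$, which is the kernel of $W_K\to W_E/W_E^2$. So it extends to a character $\chi$ of $W_E$ with $c(\chi)=4$, and the triple $(1,\chi,\chi)$ has $d(\al)=20$. The coefficients of $T^{20}$ therefore differ.
\end{proof}

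\section{Proof of Theorem \ref{boundary}}\label{sec_boundary}

We use the method of Estermann \cite{Est}, extended to Artin $L$-functions by Kurokawa and Moroz (see \cite{Mor,Alb}). Singularities could cancel in a sum of Euler products, so we look for zeros which are common to all the terms.

Put $Z=qT^2=q^{1-2s}$. Let $h_g(T,Z)$ be a power series with constant term $1$, convergent for $|T|,|Z|<1$, whose coefficients are virtual characters of a finite Galois group over $F$. By induction on the degree there are virtual representations $\Theta_{a,b}$ such that
$$h_g\prod_{1\le a+b\le m}\det(1-T^aZ^bg\mid\Theta_{a,b})=1+(\text{terms of degree}>m).$$
Omitting a finite set of places throughout, we obtain for $m\ge2$
\begin{equation}\label{ester}
\prod_vh_{{\rm Frob}_v}(T,Z)=H_m(s)\prod_{1\le a+b\le m}L\bigl(as+b(2s-1),\Theta_{a,b}\bigr).
\end{equation}
The Euler product $H_m$ converges absolutely for $\re s>1/2+1/m$. If $h$ does not involve $Z$, then only $b=0$ occurs and $H_m$ converges for $\re s>1/m$. In these regions its zeros are those of the factors $h_{{\rm Frob}_v}$, with multiplicity.

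A nonzero meromorphic function cannot be continued to a limit point of its zeros. So we look for zeros tending to an arbitrary point $\sigma_0+it_0$.

\subsection{Number fields}
We prove more generally that $\re s=0$ is the natural boundary of $\Phi_V$ for every $V$ with $|V|\ge3$, tame or not. At a place $v\nmid p$ where $V$ is unramified, \eqref{awayp} reads $1+\om_\be(v)T^{|V|(1-1/p)}$, where $\om_\be+1$ is the permutation character of $X_\be$. After rescaling $s$, formula \eqref{poisson} is thus a finite sum of terms
\begin{equation}\label{term}
(\text{entire function})\times\prod_v(1+\om_\be(v)T).
\end{equation}
Each term is meromorphic for $\re s>0$ by \eqref{ester}.

Put $C=|V|-1\ge2$. Let $\ell$ be a large rational prime which splits completely in a common splitting field of the $X_\be$. Every term then contains the factor $1+C\ell^{-s}$. This factor has a zero $s_\ell$ with $\re s_\ell=\log C/\log\ell$ and $|\im s_\ell-t_0|\le\pi/\log\ell$. By Chebotarev's theorem there are $\gg C^m/m$ such primes with $C^{m/2}<\ell<C^m$. They give distinct points with $1/m<\re s_\ell<2/m$.

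By Brauer's theorem and the zero count for Hecke $L$-functions, the $L$-functions in \eqref{ester} have only $O(m^2\log m)$ distinct zeros and poles with $\re s>0$ and $|\im s-t_0|\le1$. So for each large $m$ some $s_\ell$ avoids them all. It is a zero of every term, hence of the sum, and these zeros tend to $it_0$.

\subsection{Odd characteristic}
By Theorem \ref{main}, $\Phi_k$ is again a finite sum of terms \eqref{term}. For infinitely many $q$, which we may take to be squares, there are $\gg q/\log q$ places of norm $q$ at which every $\om_\be$ equals $3$. Choose $s_q$ with $q^{-s_q}=-1/3$ and $|\im s_q-t_0|\le\pi/\log q$. By Weil's theorem, the zeros and poles of $L(as,\Theta)$ in $\re s>0$ have real part $1/a$ or $1/(2a)$. If the characteristic is not $3$, then $\re s_q$ is irrational, so every term vanishes at $s_q$.

Now let $q=3^n$ with $n$ even. Only $a=n$ and $a=n/2$ can interfere. Taking logarithms in the definition of the $\Theta_{a,0}$ and inverting gives
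$$a\operatorname{tr}(g\mid\Theta_{a,0})=-\sum_{r\mid a}\mu(r)\bigl(-\om_\be(g^r)\bigr)^{a/r}.$$
On the Galois group of $X_\be$ we have $|\om_\be(g)|\le1$ for $g\ne1$. So the character of $\Theta_{n,0}$ is a negative multiple of the regular character, plus $O(3^{n/2})$. The character of $\Theta_{n/2,0}$ is $O(3^{n/2})$. Zeta functions do not vanish on $\re s=1$, so the $L$-functions in \eqref{ester} contribute a pole of order at most $O(\sqrt q)$ at $s_q$. The function $H_m$ has a zero there of order $\gg q/\log q$. For large $q$ every term again vanishes at $s_q$, and $s_q\to it_0$.

\subsection{Characteristic $2$}
Let $\om$ be the permutation character of $k$. Suppose that $\be\ne1$. Since $k$ is a field, the differential $\mathrm d\be/\be$ is nonzero, and its order at $w$ is $2\la_w$. So all the $\la_w$ are finite and almost all are zero. By the table, each $M_{v,\be}$ is a polynomial, and almost all equal $1-\om T^2+(\om-1)T^3$. Hence the terms with $\be\ne1$ are meromorphic for $\re s>0$. It suffices to treat $\be=1$.

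For $\be=1$, summing geometric series shows that each factor is rational in $T$. In types $(3)$ and $(21)$ we find
$$M_{(3)}=\frac{1-T^3}{1-q^2T^3},\qquad M_{(21)}=\frac{(1-T^2)(1-TZ)}{(1-q^2T^3)(1-Z)}.$$
In type $(111)$, write $c(\chi_w)=2i_w$. The maximum $j$ of the $i_w$ is attained at least twice, so $T^{f(\chi)}=\sum_wT^{i_w+2j}-2T^{3j}$. Comparing rows of the table gives
$$M_{(111)}=3M_{(21)}-2M_{(3)}=\frac{(1-T)^2P_q(T)}{(1-q^2T^3)(1-Z)},\qquad P_q(T)=1+2T+2qT^2+qT^3.$$
Thus, up to finitely many rational factors, $\prod_vM_{v,1}$ is $\zeta_F(3s-2)$ times the product \eqref{ester} with
$$h=(1-\om)(1-T^3)+\om\,\frac{(1-T^2)(1-TZ)}{1-Z}.$$
It is therefore meromorphic for $\re s>1/2$.

For large $q$, the polynomial $P_q$ has a real root in $(-2,-2+4/q)$. The other two roots have sum $O(1/q)$ and product asymptotic to $1/(2q)$, so they are nonreal. Let $T_q$ be one of them. A rational root would have absolute value at most $1$, so $P_q$ is irreducible over $\Q$. Hence the conjugates of $T_q$ do not all have the same absolute value.

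Let $q$ run over the norms of places split completely in $k$. Choose $s_q$ with $q^{-s_q}=T_q$ and $|\im s_q-t_0|\le\pi/\log q$. Then
$$\re s_q=\frac12+\frac{\log2+o(1)}{2\log q}.$$
Suppose that $\zeta_F(3s-2)$ or an $L$-function in \eqref{ester} had a pole at $s_q$. By Weil's theorem, all conjugates of some positive power of $T_q$ would have the same absolute value, a contradiction. The poles of the omitted factors lie on finitely many vertical lines. So $s_q$ is a zero of $\prod_vM_{v,1}$ for large $q$, and $s_q\to1/2+it_0$ from the right. \qed

\section{Examples}\label{sec_ex}

\begin{itemize}
\item Let $F=\Q(i)$ and $k=F(\theta)$, where $\theta^3+\theta^2-2\theta-1=0$. The field $k$ has class number $1$, and $S$ consists of $1$ and the three conjugates of $\theta$. These define a single field $L$, given by $x^4+2x^2-8x+9$. The place $(1+i)$ has type $(3)$ with $q=e=2$. There $\theta$ has level at least $1$ by Lemma \ref{quad}(2). The level is not $2$, since $k$ has no unramified quadratic extension. Hence
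$$4\Phi_k(s)=\frac13\left(1+\frac3{2^{3s}}+\frac{12}{2^{6s}}\right)\prod_v\left(1+\frac3{q^s}\right)+\left(1+\frac3{2^{3s}}-\frac4{2^{6s}}\right)\prod_v\left(1+\frac{\om_\theta(v)}{q^s}\right),$$
with products over the places split completely in $k$. The terms of $\Phi_k$ supported at $2$ are $\frac13+2^{-3s}$, and they count $F\times k$ and $L$.

\medskip
\item Let $F=\F_2(t)$ and $k=\F_8(t)$. Then $S$ is trivial, and
$$3\Phi_k(s)=\zeta_F(3s-2)\prod_{3\nmid\deg v}(1-T^3)\prod_{3\mid\deg v}\frac{(1-T)^2P_q(T)}{1-qT^2}=1+\frac9{2^{3s}}+\cdots.$$
The three fields with $|\gf(K)|=8$ are given by $y^4+y^2+y=t$, $1/t$, and $1/(t+1)$.
\end{itemize}

\end{document}
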